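# A law of large numbers for many-server queues, uniformly in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaspi and Ramanan proved a law of large numbers for the age process of a many-server queue on bounded time intervals, for service laws with a density. We prove that it holds uniformly over all $t\ge0$ for every non-lattice service law with finite mean. Customers may abandon. Under a stability condition and a mild condition on the patience law, the arrival rate may be any bounded function of time. For a constant arrival rate, the fluid age measure converges to equilibrium at every load, including the critical one. The non-lattice condition is necessary. This answers questions of Atar, Kang, Kaspi and Ramanan.

## 1. Introduction

### 1.1 The model

There are $N$ servers, working first-come-first-served (FCFS) without idling or preemption. The service law $G$ is carried by $(0,\infty)$ and has mean $1$. It is *non-lattice* if it is not carried by $\delta\mathbb Z$ for any $\delta>0$. The patience law $F$ is carried by $[0,\infty]$. We use the same letters for distribution functions, and put $\bar G=1-G$, $\bar F=1-F$ and $\nu_*(dx)=\bar G(x)\,dx$.

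A customer's *deadline* is its arrival time plus its patience. It abandons at its deadline unless it enters service at or before that time. The case $F=\delta_\infty$ is the model of Kaspi and Ramanan [1], and $F=\delta_0$ is the loss system. Service times (in order of entry) and patience times (in order of arrival) are independent i.i.d. sequences, independent of the arrival process and the initial state.

Give every customer mass $1/N$. We use the following notation.

- $E^N,K^N,R^N$ are the cumulative arrivals, entries into service and abandonments after time $0$.
- $Q^N$ and $B^N$ are the masses waiting and in service, and $X^N=Q^N+B^N$.
- $\nu^N_t$ is the measure of the ages (elapsed service times) of the customers in service.
- $K(s,t]=K(t)-K(s)$, and nondecreasing functions are identified with measures.
- $d$ is the bounded-Lipschitz metric on finite measures.

The *label* of a customer arriving after time $0$ is its arrival time. The $j$th customer from the back of the initial queue has label $-j/N$. We always assume the following.

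**(A1)** There is a measurable $\lambda:[0,\infty)\to[0,\Lambda]$ such that, with $E(t)=\int_0^t\lambda$, for every $\varepsilon>0$,
$$\lim_{N\to\infty}\sup_{t\ge0}\mathbb P\big(|E^N(s,t]-E(s,t]|>\varepsilon(1+t-s)\text{ for some }s\in[0,t]\big)=0 .$$

**(A2)** The measure $\mu^N(dx,dr)$ of (age, residual service time) of the customers initially in service converges weakly, in probability, to a deterministic measure $\mu$ on $[0,\infty)^2$ with atomless $r$-marginal. The measure of (label, deadline) of the customers initially waiting converges in the same sense, on $(-\infty,0]\times[0,\infty]$, to a deterministic measure of mass $Q_0$. Its deadline marginal is absolutely continuous on $[0,\infty)$.

Condition (A1) holds if $NE^N(t)=\Pi(0,c_NE(t)]$, where $c_N/N\to1$ and $\Pi$ is a stationary ergodic point process of rate one. Indeed, by the ergodic theorem, $\sup_y\{|\Pi(y,x]-(x-y)|-\varepsilon|x-y|\}$ is finite, and its law does not depend on $x$. A rate-one renewal process also works, being a stationary one shifted by a finite random time.

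Condition (A2) holds for an empty start. It also holds for the initial conditions of [1], with residual times conditionally independent given the ages, when their limit is deterministic.

### 1.2 The best previous results

**Bounded time intervals.** Kaspi and Ramanan [1] proved convergence of $(X^N,\nu^N)$ when $G$ has a density and a sufficiently regular hazard rate. Kang and Ramanan [2] and Zhang [3] added abandonment. Reed [4] treated $X^N$ for general $G$. Walsh Zuñiga [5] treated the measure-valued process for general $G$ and continuous $F$. None of these theorems is uniform in time.

**Long times, constant rate.** Without abandonment, the published version of [1] proves convergence of the fluid limit to equilibrium, assuming a finite second moment when $\lambda=1$. With abandonment, Long and Zhang [6] proved convergence of the fluid queue under conditions such as convexity or concavity of the renewal function.

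Atar, Kang, Kaspi and Ramanan [7] proved convergence of the measure-valued state for $\lambda<1$. They also proved it for $\lambda>1$ when the service hazard rate is decreasing, or bounded away from $0$ and $\infty$, and obtained partial results for $\lambda=1$. They asked for the full class of service laws for which convergence holds, for a unified proof, and for a complete treatment of the critical case.

The recent paper [8] treats constant $\lambda\ge1$ for "a broad class" of service laws. I have not seen its exact hypotheses, but the class obtained below is the largest possible.

**Long times, varying rate.** The results I know require exponential service. Liu and Whitt [9] proved loss of memory for the fluid model, and Puhalskii [10] treated periodic Markovian queues.

### 1.3 Results

We first identify the fluid limit. Apart from allowing atoms in $F$, this is essentially known.

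**Proposition 1.** For all $G$ and $F$, $(X^N,\nu^N)$ converges in probability, uniformly on bounded time intervals, to a deterministic continuous path $(X,\nu)$.

The new results concern the statements that, for every $\varepsilon>0$,
$$\lim_{N\to\infty}\ \sup_{t\ge0}\ \mathbb P\big(d(\nu^N_t,\nu_t)>\varepsilon\big)=0,\tag{U1}$$
$$\lim_{N\to\infty}\ \sup_{t\ge0}\ \mathbb P\big(|X^N(t)-X(t)|>\varepsilon\big)=0.\tag{U2}$$

**Theorem A (arbitrary arrival rate).** Let $G$ be non-lattice, and let $\bar F(w)=\exp(-\int_0^wh)$ with $h\ge0$ locally bounded on $[0,\infty)$. Assume one of the following.

- **(i)** $E(s,t]\le\rho(t-s)+C$ for some $\rho<1$, $C<\infty$ and all $s\le t$. Here $h=0$, that is, no abandonment, is allowed.
- **(ii)** $h>0$ almost everywhere and $\int_0^\infty h=\infty$.

Then (U1) and (U2) hold. The distance between two fluid limits with the same $\lambda$ and different initial data tends to $0$ as $t\to\infty$. If $\lambda$ is periodic, all of them approach one path, which has the same period.

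For constant $\lambda$, put
$$q(w)=\lambda\int_0^w\bar F,\qquad w_-=\inf\{w\ge0:\lambda\bar F(w)\le1\},\qquad w_+=\inf\{w\ge0:\lambda\bar F(w)<1\}.$$

**Theorem B (constant rate, arbitrary patience).** Let $G$ be non-lattice, $F$ arbitrary and $\lambda$ constant. Then (U1) holds and $\nu_t\to(\lambda\wedge1)\nu_*$. If $w_-=w_+<\infty$, then (U2) holds as well and $X(t)\to(\lambda\wedge1)+q(w_+)$.

In particular, when the $N$-server systems have limiting laws as $t\to\infty$, the limits in $N$ and $t$ can be interchanged.

The next theorem concerns fluid equations alone. Its first part does not depend on the order of service or on the abandonment mechanism.

**Theorem C (fluid equations).** Let $G$ be non-lattice and $\lambda\ge0$ constant. Let $K,R$ be nondecreasing right-continuous functions on $[0,\infty)$ that vanish at $0$. Define $\nu_t$ by
$$\langle f,\nu_t\rangle=\langle f,\zeta_t\rangle+\int_{(0,t]}f(t-s)\bar G(t-s)K(ds),\tag{1}$$
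where $\zeta_t$ is a measure whose mass $Z(t)$ decreases to $0$. Put $B(t)=\langle1,\nu_t\rangle$ and $Q(t)=Q(0)+\lambda t-K(t)-R(t)$. Suppose that $B\le1$, $Q\ge0$, $Q(1-B)=0$, and that $R$ is constant on every interval on which $B<1$.

Then $\nu_t\to(\lambda\wedge1)\nu_*$ weakly, and in total variation if $G$ has a density.

Suppose also that $K$ is continuous, $R$ is locally absolutely continuous, and, for every $w>0$ and a.e. $t>w$,
$$Q(t)>q(w)\Rightarrow R'(t)\ge\lambda F(w),\qquad Q(t)<q(w)\Rightarrow R'(t)\le\lambda F(w).\tag{2}$$
Then $q(w_-)\le\liminf Q(t)\le\limsup Q(t)\le q(w_+)$.

Every solution of the fluid equations in [7, Section 2.1] satisfies these hypotheses. Formula (1) is the representation in [1, Theorem 4.1]. In those equations $R'(t)$ is the integral of the patience hazard rate over the youngest mass $Q(t)$ of the potential queue. That measure has density $\lambda\bar F$ on $[0,t)$, which gives (2). Uniqueness of the invariant state there means $w_-=w_+$. So convergence in the single-class model of [7] holds for every service density with finite mean and every $\lambda$, including $\lambda=1$.

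**Proposition 2 (sharpness).**

1. For every lattice $G$, every constant $\lambda>1$ and every $F$ with finite mean, there are initial data for which $\nu_t$ does not converge and (U1) fails with Poisson arrivals.
2. Theorem A(i) is false for general $F$, even if $G$ has a density.

Some stability condition is also needed for (U2), since the critically loaded $M/M/N$ queue is null recurrent. Unlike the finite-horizon theorem of [1], our theorems require a bounded arrival rate. They give no rate of convergence.

**Method.** Seen from times $t_n\to\infty$, the queue converges to a fluid solution defined on the whole real line. We show that this solution is unique. The propagation of a maximum along $\operatorname{supp}G$ is borrowed from Feller's proof of the renewal theorem [11, XI.2]. Lemma 4 is a quantitative form of the first-crossing uniqueness arguments in [1, 2].

## 2. The $N$-server system

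Fix $b>0$ with $p:=\bar G(b)>0$, and put
$$\tau_L=\frac1p\sum_{j\ge0}\bar G(L+jb),\qquad \eta_L=\frac1{pb}\int_{(L,\infty)}x\,G(dx).$$
Both tend to $0$ as $L\to\infty$.

**A variance bound.** For bounded measurable $f$, define $M^N_t(f)$ by
$$\langle f,\nu^N_t\rangle=\int f(x+t)1_{\{r>t\}}\,\mu^N(dx,dr)+\int_{(0,t]}f(t-s)\bar G(t-s)K^N(ds)+M^N_t(f).\tag{3}$$
Let $\sigma_j$ and $v_j$ be the start and length of the $j$th service after time $0$. Then
$$M^N_t(f)=\frac1N\sum_j1_{\{\sigma_j\le t\}}f(t-\sigma_j)\big(1_{\{v_j>t-\sigma_j\}}-\bar G(t-\sigma_j)\big).$$
The time $\sigma_j$ is determined by the initial state, the arrivals, the patience times and $v_1,\dots,v_{j-1}$. So the summands are martingale differences. Their variances sum to at most $\|f\|_\infty^2\sum_j\mathbb P(\sigma_j\le t<\sigma_j+v_j)\le N\|f\|_\infty^2$. Hence, for all $t$,
$$\mathbb E\,M^N_t(f)^2\le\frac{\|f\|_\infty^2}N,\qquad \mathbb E\,K^N(t-b,t]\le\frac1p,\qquad \mathbb E\int_{(0,t-L]}\bar G(t-s)K^N(ds)\le\tau_L.\tag{4}$$
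The second bound follows by taking expectations in (3) with $f=1$. The third follows from the second.

**Pathwise relations.** Among customers with label in $(a,t]$, let $S^N_a(t)$ be the mass with deadline at most $t$, and $q^N_a(t)$ the mass with a later deadline. Both count customers whether or not they have entered service. Dropping the superscript $N$, we have for $0\le s<t$ and $a<s$:

- **(R1)** $Q\ge0$, $B\le1$, $Q(1-B)=0$, and $Q(t)-Q(s)=E(s,t]-K(s,t]-R(s,t]$.
- **(R2)** If $B(s)<1$, then $K(s,t]\le E(s,t]$, with equality if $B(s)+E(s,t]<1$.
- **(R3)** If $Q(s)<q_a(s)$, then $R(s,t]\le S_a(s,t]$. If $Q(t)>q_a(t)$, then $R(s,t]\ge S_a(s,t]$.

Moreover, if no customer with label at most $a$ is waiting at time $s$, then
$$Q(s)\le q_a(s)\quad\text{and}\quad R(s,t]\le S_a(s,t].\tag{R4}$$

Only (R3) needs comment. If $Q(s)<q_a(s)$, some customer with label above $a$ has entered service, so (R4) applies by FCFS. If $Q(t)>q_a(t)$, some customer with label at most $a$ is still waiting. Then nobody with a label above $a$ has entered service, and all such customers whose deadlines have passed have abandoned.

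By (A1), (A2) and Chebyshev's inequality conditional on the arrivals, $S^N_a(t)$ and $q^N_a(t)$ converge in probability. For $a\ge0$ the limits are
$$S_a(t)=\int_a^tF(t-u)\lambda(u)\,du,\qquad q_a(t)=\int_a^t\bar F(t-u)\lambda(u)\,du,\tag{5}$$
and this $S_a$ is $\Lambda$-Lipschitz. For $a<0$ one adds the contribution of the initial queue to $S_0$ and $q_0$. In all cases $S_a$ is locally absolutely continuous, and $q_a(t)$ is continuous in $a$ and $t$.

**Passing to limits.** For fixed $a,s,t$, each of (R1)–(R4) describes a closed set of values of finitely many variables. So each passes to limits in law, provided it holds with probability tending to $1$.

Given a random Radon measure $K$, call $t$ *regular* if almost surely $K$ has no atom at $t$, nor at $t-x$ for any atom $x$ of $G$. All but countably many $t$ are regular. Suppose random measures converge in law to $K$ in the vague topology. Then, for regular $t$ and $f\in C_c[0,\infty)$, their integrals of $f(t-s)\bar G(t-s)1_{\{s\le t\}}$ converge jointly with them, by the continuous mapping theorem.

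## 3. Comparison of fluid solutions

Write $(G*K)(t)=\int K(t-x)G(dx)$. A *solution* on $[0,\infty)$ or on $\mathbb R$ consists of continuous functions $K,R,Q,B$, with $K,R$ nondecreasing and $R$ locally absolutely continuous, that satisfy (R1)–(R3) and
$$Q(t)\le\sup_aq_a(t),\qquad B=Z+K-G*K.$$

- On $[0,\infty)$ the data are those of Section 2, with $Z(t)=\mu\{r>t\}$. We require $K=0$ on $(-\infty,0]$ and $Q(0)=Q_0$.
- On $\mathbb R$ the data are a rate $\lambda:\mathbb R\to[0,\Lambda]$, formulas (5) for all $a$, and $Z=0$. We require $K$ to be Lipschitz with $K(0)=0$.

Put $X=Q+B$. For two solutions with the same data, define
$$\kappa=K^1-K^2,\qquad \alpha=\kappa+Q^1-Q^2,\qquad \bar\kappa=G*\kappa .$$
Then $X^1-X^2=\alpha-\bar\kappa$. Also $\alpha$ is locally absolutely continuous, with $\alpha'=(R^2)'-(R^1)'$.

**Lemma 3.** The following hold.

- **(C1)** $\min(\alpha,\bar\kappa)\le\kappa\le\max(\alpha,\bar\kappa)$.
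- **(C2)** $\alpha'\le0$ a.e. on $\{\alpha>\bar\kappa\}$, and $\alpha'\ge0$ a.e. on $\{\alpha<\bar\kappa\}$.

*Proof.* By (R1),
$$K=\min(K+Q,\ 1-Z+G*K),\tag{6}$$
which gives (C1).

For (C2), take an interior time $t$ at which $R^1$, $R^2$ and all $S_a$ with rational $a<t$ are differentiable. Suppose $X^1(t)>X^2(t)$. If $X^2(t)<1$, then $(R^2)'(t)=0$ by (R1) and (R2). Otherwise $Q^1(t)>Q^2(t)$. Since $q_a(t)$ is continuous in $a$ and vanishes at $a=t$, some rational $a<t$ has $Q^2(t)<q_a(t)<Q^1(t)$. Then (R3) gives $(R^2)'(t)\le S_a'(t)\le(R^1)'(t)$. In both cases $\alpha'(t)\le0$. The other half of (C2) follows by symmetry. ∎

**Lemma 4.** Let (C1) and (C2) hold on $[T,\infty)$. Let $L\ge b$, $c\in\mathbb R$ and $c_1,c_2\ge0$. Suppose that
$$\alpha(T)\le c,\qquad \kappa(T-y)\le c+(c_1+c_2y)1_{\{y>L\}}\quad(y\ge0).$$
Then, for all $t\ge T$,
$$\max(\alpha(t),\kappa(t))\le c+\eta_L\big(c_1+c_2(t-T+b)\big).$$
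The same statement holds for $(-\alpha,-\kappa)$.

*Proof.* Conditions (C1) and (C2) are invariant under time shifts, addition of a common constant and change of sign. So take $T=c=0$. Put
$$\phi(y)=(c_1+c_2y)1_{\{y>L\}},\qquad e_n=\int\phi(x-nb)\,G(dx),\qquad V_n=\max_{[0,nb]}\max(\alpha,\kappa,0).$$
Thus $V_0=0$.

Let $t\in[nb,(n+1)b]$. For all $x>0$ we have $\kappa(t-x)\le V_{n+1}+\phi(x-nb)$. When $x>b$ we may replace $V_{n+1}$ by $V_n$. Therefore
$$\bar\kappa(t)\le m_n:=(1-p)V_{n+1}+pV_n+e_n.$$
By (C2), $\alpha\le\max(V_n,m_n)$ on this interval, and by (C1) the same bound holds for $\kappa$. So $V_{n+1}\le\max(V_n,m_n)$, which gives $V_{n+1}\le V_n+e_n/p$.

For $x>L$, at most $x/b$ integers $j\ge0$ satisfy $x-jb>L$. Hence
$$\sum_{j<n}\phi(x-jb)\le1_{\{x>L\}}(c_1x/b+c_2nx),$$
and so $V_n\le\eta_L(c_1+c_2nb)$. Take $n=\lceil t/b\rceil$. ∎

**Proof of Proposition 1.** Since $K^N+R^N\le Q^N(0)+E^N$, the pair $(K^N,R^N)$ is vaguely tight. Let $(K,R)$ be a subsequential limit in law. Write $K(t)=K[0,t]$ and $R(t)=R[0,t]$, and set
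$$Q=Q_0+E-K-R,\qquad B=Z+K-G*K.$$

Fix $a_0<-Q_0$. With probability tending to $1$, no label is at most $a_0$. Then the measure $R^N$ is dominated by $S^N_{a_0}$, so $R$ is absolutely continuous. By (3) and (4), relations (R1)–(R3) and $Q\le q_{a_0}$ hold almost surely for rational $a$ and a countable dense set of regular times. By right-continuity, (6) holds for all $t\ge0$.

In particular $K(0)=\min(Q_0,1-Z(0))=0$, by non-idling at time $0$. Since $K+Q$ and $Z$ are continuous, (6) also gives
$$K\{t\}\le\int K\{t-x\}\,G(dx).$$
If $K$ had atoms in some $[0,T]$, this would fail at the earliest atom of largest size. So $K$ is continuous, and the limit is a solution on $[0,\infty)$.

Lemma 4 with $T=c=c_1=c_2=0$ shows that there is only one solution. Thus $K^N(t)$, $R^N(t)$ and $B^N(t)$ converge in probability for each $t$. By (3), so does $\nu^N_t$.

The processes $E^N,K^N,R^N$ and the departures $D^N=B^N(0)+K^N-B^N$ are monotone with continuous limits, so they converge locally uniformly. Hence so does $X^N$. The same holds for $\nu^N$, because
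$$d(\nu^N_s,\nu^N_t)\le(t-s)+K^N(s,t]+D^N(s,t].\qquad∎$$

## 4. Flows on the whole line

In Sections 4, 5 and 7, $G$ is non-lattice. The following fact is classical [11, V.4a].

**Lemma 5.** If $\emptyset\ne\mathcal Z\subset\mathbb R$ and $\mathcal Z-\operatorname{supp}G\subset\mathcal Z$, then $\operatorname{dist}(t,\mathcal Z)\to0$ as $t\to-\infty$.

*Proof.* Let $\Sigma$ be the semigroup generated by the positive points of $\operatorname{supp}G$. The group $\Sigma-\Sigma$ is dense, so $\Sigma$ contains points $\sigma$ and $\sigma+\varepsilon$ with $\varepsilon>0$ arbitrarily small. The points $n\sigma+j\varepsilon$, with $n\ge1$ and $0\le j\le n$, lie in $\Sigma$ and are $\varepsilon$-dense in a half-line. Finally, $\mathcal Z-\Sigma\subset\mathcal Z$. ∎

A *flow* is a rate $\lambda:\mathbb R\to[0,\Lambda]$ together with a Radon measure $K$ on $\mathbb R$ such that
$$B(t):=\int_{(-\infty,t]}\bar G(t-s)K(ds)\le1\quad\text{for all }t,$$
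and (R2) holds for all $s<t$. Its age measure at time $t$ is the image of $\bar G(t-s)1_{\{s\le t\}}K(ds)$ under $s\mapsto t-s$.

Every flow has $K(t-b,t]\le1/p$, so the part of $B(t)$ coming from $(-\infty,t-L]$ is at most $\tau_L$. Fubini's theorem gives
$$B(t)-B(s)=K(s,t]-\int K(s-x,t-x]\,G(dx),\tag{7}$$
$$\int_s^tB(u)\,du=\int_0^\infty\bar G(x)\,K(s-x,t-x]\,dx.\tag{8}$$
In particular, $B$ is right-continuous with left limits.

The flows with $\lambda_0\le\lambda\le\Lambda$ form a shift-invariant set. It is compact under locally uniform convergence of $E$ and vague convergence of $K$. Indeed, by the tail bound, $B$ converges outside a countable set. There $B\le1$ and (R2) pass to the limit, and they extend to all times by right-continuity.

**Lemma 6.** Every flow with $\lambda_0\le\lambda\le\Lambda$ satisfies
$$(\lambda_0\wedge1)(t-s)\le K(s,t]\le(\Lambda\vee1)(t-s)\qquad(s<t).$$

*Proof. Upper bound.* Fix $\ell>0$. By upper semicontinuity, $K[0,\ell]$ attains a maximum $m$ over these flows. Suppose $m>\Lambda\ell$. Take a maximizer, and consider the closed nonempty set $\mathcal Z=\{s:K[s,s+\ell]=m\}$.

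For $s\in\mathcal Z$ we have $B(s-)=1$, since otherwise (R2), applied just before $s$, gives $m\le\Lambda\ell$. So (7) gives
$$0\ge B(s+\ell)-B(s-)=m-\int K[s-x,s+\ell-x]\,G(dx).$$
The integrand is at most $m$, so it equals $m$ for $G$-a.e. $x$. Thus $\mathcal Z-\operatorname{supp}G\subset\mathcal Z$.

By Lemma 5, for each $\ell'>\ell$ we have $K(u-\ell',u]\ge m$ for all sufficiently negative $u$. Then (8) and $B\le1$ give $m\le\ell'$. Hence $m\le\ell$. This proves the upper bound, and shows that $K$ and $B$ are Lipschitz.

*Lower bound.* Let $0<c<\lambda_0\wedge1$. Let $m$ be the maximum of $c\ell-K(0,\ell]$ over these flows and over $\ell\in[0,1]$. Suppose $m>0$. Take a maximizing flow and length $\ell$, and put $\mathcal Z=\{t:K(t-\ell,t]=c\ell-m\}$.

For $t\in\mathcal Z$ we have $B(t)=1$. Otherwise $K'=\lambda>c$ a.e. near $t$ by (R2), and shortening the interval on the right would give a value above $m$. So
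$$0\le B(t)-B(t-\ell)=c\ell-m-\int K(t-\ell-x,t-x]\,G(dx).$$
The integrand is at least $c\ell-m$, so again $\mathcal Z-\operatorname{supp}G\subset\mathcal Z$.

By Lemma 5 and Lipschitz continuity, $B(t)\to1$ and $K(t-\ell,t]\to c\ell-m$ as $t\to-\infty$. Now (8) gives $\ell=c\ell-m$, which is false. Thus $m=0$. Let $c\uparrow\lambda_0\wedge1$. ∎

**Corollary 7.** Consider a flow with constant rate $\lambda$. If $\lambda\ge1$, then $K(ds)=ds$. If $\lambda<1$ and $K(s,t]\le\lambda(t-s)+C$ for all $s<t$, then $K(ds)=\lambda\,ds$.

*Proof.* If $\lambda\ge1$, Lemma 6 gives $K'\ge1$, and $B\le1$ forces equality.

If $\lambda<1$, it gives $K'\le1$. Suppose $B(t)=1$. Then $K'=1$ a.e. on $(t-b,t)$. Since $K'=\lambda$ on the open set $\{B<1\}$, we get $B=1$ on $[t-b,t]$. Iterating, $K'=1$ on $(-\infty,t)$, contrary to the growth bound. So $B<1$ everywhere and $K'=\lambda$. ∎

**Proof of Theorem C.** Put $\gamma=\lambda\wedge1$.

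*Weak convergence.* If $B(s)<1$, then $Q(s)=0$, so $K(s,t]\le\lambda(t-s)$. Also $B(t)\le B(s)+K(s,t]$. Hence, if $B(s)+\lambda(t-s)<1$, then on $[s,t]$ we have $B<1$ and $Q=0$, and $R$ is constant. This proves (R2).

Since $K(t-b,t]\le1/p$ and $Z\to0$, the compactness argument above applies. The shifts of $K$ are vaguely precompact, and their limit points at $+\infty$ are flows with rate $\lambda$.

Let $\lambda<1$, and suppose $Q>0$ on $(s,t)$. Then $B=1$ there, and integrating (1) gives
$$t-s\le K(s,t]+\int_0^{t-s}(Z(y)+\tau_y)\,dy.$$
The last integral is $o(t-s)$, so $K(s,t]\ge\lambda(t-s)-C$ with $C$ independent of $s,t$. Thus $Q(t)\le Q(s)+C$. Since $Q$ has no upward jumps, $Q\le Q(0)+C$ everywhere. The limit flows therefore satisfy the growth bound of Corollary 7.

For every $\lambda$, Corollary 7 now gives $K(t,t+u]\to\gamma u$ as $t\to\infty$, locally uniformly in $u$. With (1) and the tail bound, $\nu_t\to\gamma\nu_*$.

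*Total variation.* Let $G$ have density $g$, and put $k(t)=\int g(t-s)K(ds)$. Almost everywhere, $B'=Z'+K'-k$. Where $B=1$ we have $B'=0$ a.e., so $K'\ge k$. Where $B<1$ we have $K'=\lambda$ a.e. by (R2). Thus $K'\ge\lambda\wedge k$ a.e.

Replacing $g$ by $\tilde g\in C_c$ changes $k$ in $L^1[t,t+1]$ by at most $\|g-\tilde g\|_1\sup_uK(u,u+1]$. Also $\int\tilde g(t-s)K(ds)\to\gamma\int\tilde g$. Hence $\int_t^{t+1}|k-\gamma|\to0$, and so $\int_t^{t+1}(\gamma-K')^+\to0$. The mass of $(\gamma\nu_*-\nu_t)^+$ is at most
$$\int_0^t\bar G(x)\big(\gamma-K'(t-x)\big)^+dx+\int_t^\infty\bar G(x)\,dx,$$
which tends to $0$. As $B(t)\to\gamma$, convergence holds in total variation.

*The queue.* If $\lambda<1$, then $w_\pm=0$, and $Q=0$ eventually because $B\to\lambda$.

Let $\lambda\ge1$. Take $w>w_+$ or $0<w<w_-$, and put $\theta=|1-\lambda\bar F(w)|>0$. For $0<\varepsilon<\theta$, choose $T>w$ such that $|K(s,t]-(t-s)|\le\varepsilon(1+t-s)$ for $t\ge s\ge T$. Integrate $dQ=\lambda\,dt-dK-dR$ from the last time in $[T,t]$ at which $Q=q(w)$, or from $T$ if there is none. By (2),
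$$\begin{aligned}Q(t)&\le\varepsilon+\max\{q(w),\,Q(T)-(\theta-\varepsilon)(t-T)\}&&\text{if }w>w_+,\\ Q(t)&\ge-\varepsilon+\min\{q(w),\,(\theta-\varepsilon)(t-T)\}&&\text{if }0<w<w_-.\end{aligned}\tag{9}$$
Let $t\to\infty$, then $\varepsilon\downarrow0$, then $w\to w_\pm$. When $w_+=\infty$ or $w_-=0$, the corresponding bound is trivial. ∎

## 5. Uniqueness on the whole line for varying rates

An *entire solution* is a solution on $\mathbb R$ for which there is $W<\infty$ such that (R4) holds with $a=s-W$ for all $s<t$. Then $Q\le\Lambda W$ and $R$ is $\Lambda$-Lipschitz. By Lemma 6, $K$ is $\Lambda_1$-Lipschitz, where $\Lambda_1=\Lambda\vee1$.

For fixed $W$, the entire solutions, with all possible rates, form a shift-invariant set. It is compact under locally uniform convergence of $Q$ and of the increments of $E,K,R$. This follows from the Arzelà–Ascoli theorem, because the functions (5) depend continuously on $E$.

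**Proposition 8.** Let $F$ be as in Theorem A, and assume (i) on $\mathbb R$, or (ii). Then two entire solutions with the same rate have the same $K$ and $Q$.

*Proof.* Use a common $W$, and put $H=\sup_{[0,W]}h$.

*Step 1: the abandonment rate.* For $a<t$,
$$S_a'(t)=\int_a^th(t-u)\bar F(t-u)\lambda(u)\,du.$$
Compare this with (5). For $a\in[t-W,t)$ we can write $S_a'(t)=\psi_t(q_a(t))$, where $\psi_t$ is a nondecreasing $H$-Lipschitz function on $[0,q_{t-W}(t)]$ with $\psi_t(0)=0$. Under (ii), $\psi_t$ is strictly increasing.

By (R3), $R'(t)\ge\psi_t(y)$ for $y<Q(t)$, and $R'(t)\le\psi_t(y)$ for $y>Q(t)$. At the endpoints, use $R'\ge0$ and (R4). So $R'(t)=\psi_t(Q(t))$ a.e. Since $Q=(X-1)^+$, we obtain
$$|\alpha'|\le H|\alpha-\bar\kappa|\quad\text{a.e.}\tag{C3}$$

*Step 2: $\kappa$ and $\alpha$ are bounded.* The function $\kappa$ is $\Lambda_1$-Lipschitz, and $|\alpha-\kappa|\le\Lambda W$. Choose $L_0\ge b$ with $\eta_{L_0}\le1/2$, and put $C_0=\Lambda_1(L_0+W)$.

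Suppose $|\kappa(t)-\kappa(s)|\le c_1+c_2|t-s|$ for all $s,t$. Apply Lemma 4 to $\pm(\alpha,\kappa)$ at an arbitrary time $T$, with $c=\pm\kappa(T)+C_0$. It shows that the same inequality holds with $(c_1,c_2)$ replaced by
$$\big(C_0+\tfrac12(c_1+c_2b),\ \tfrac12c_2\big).$$
Starting from $(0,\Lambda_1)$, the iterates converge to $(2C_0,0)$. So the oscillation of $\kappa$ is at most $2C_0$.

Let $M=\sup_{\mathbb R}\max(\alpha,\kappa)$. By Lemma 4 with $c_1=c_2=0$, the supremum over every half-line $(-\infty,T]$ is also $M$.

*Step 3: a constant limit at $-\infty$.* Shift in time the two solutions, their common rate, and the functions $\alpha,\kappa$. Let $\Omega$ be the set of limit points as the shift tends to $-\infty$. It is compact and shift-invariant, so it contains all limits of shifts of its elements.

Each element consists of two entire solutions with a common rate, and functions $\alpha,\kappa\le M$. Up to a common additive constant, these are the functions defined in Section 3, so they satisfy (C1)–(C3). Condition (i), if assumed, is inherited.

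We claim that some element has $\alpha$ and $\kappa$ constant, with $\max(\alpha,\kappa)=M$. By Step 2, we can start from an element with $\max(\alpha(0),\kappa(0))=M$.

*Case 1: $\alpha(t_0)=M$ for some $t_0$.* By (C2) and (C3), $\alpha'\le H(M-\alpha)$. So $e^{Ht}(M-\alpha(t))$ is nonnegative and nondecreasing, and $\alpha=M$ on $(-\infty,t_0]$. Passing to a limit of shifts, we may assume $\alpha\equiv M$. Passing to another, we may also assume that $\kappa$ attains its infimum $m$.

If $m=M$, we are done. Otherwise, wherever $\kappa(t)=m$, (C1) gives $\bar\kappa(t)\le m$, so $\kappa=m$ on $t-\operatorname{supp}G$. By Lemma 5, $\kappa\to m$ at $-\infty$. A further limit has $\alpha\equiv M$ and $\kappa\equiv m$.

*Case 2: $\alpha<M$ everywhere, and $\kappa(0)=M$.* Wherever $\kappa(t)=M$, (C1) gives $\bar\kappa(t)\ge M$, so $\kappa=M$ on $t-\operatorname{supp}G$. By Lemma 5, a limit of shifts has $\kappa\equiv M$. For this element $\alpha\le\bar\kappa$, so $\alpha$ is nondecreasing by (C2) and (C3). It is bounded, so a further limit has $\alpha$ constant. This proves the claim.

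*Step 4: the two constants agree.* For the element just found, $Q^1-Q^2=\alpha-\kappa$ is constant and $(R^1)'=(R^2)'$ a.e. Under (ii), Step 1 gives $Q^1=Q^2$.

Under (i), suppose the constant is nonzero. Then one of the two solutions has $Q>0$, and hence $B=1$, at all times. But $K(s,t]\le\rho(t-s)+C+\Lambda W$ by (R1), which contradicts (8) for large $t-s$.

So $\Omega$ contains an element with $\alpha\equiv\kappa\equiv M$.

*Step 5: conclusion.* Return to the original pair. By Step 4, for all $\varepsilon>0$ and $L\ge b$ there are arbitrarily negative $T$ such that $\alpha,\kappa\ge M-\varepsilon$ on $[T-L,T]$. Apply Lemma 4 to $(-\alpha,-\kappa)$ with $c_1=2C_0$ and $c_2=0$. It gives
$$\min(\alpha,\kappa)\ge M-\varepsilon-2C_0\eta_L\quad\text{on }[T,\infty).$$
Let $T\to-\infty$, then $L\to\infty$ and $\varepsilon\downarrow0$. We get $\alpha\equiv\kappa\equiv M$, and $M=\kappa(0)=0$. ∎

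## 6. A uniform bound on waiting times

Consider the following condition.

**(S)** There are $w<\infty$, $0\le\rho<1$ and $C<\infty$ such that $\bar F(w)E(s,t]\le\rho(t-s)+C$ for all $s\le t$.

It holds under (i), under (ii), and for constant $\lambda$ when $w_+<\infty$.

**Lemma 9.** Under (S), there is $W<\infty$ such that
$$\lim_{N\to\infty}\sup_{t\ge W}\mathbb P(\text{a customer with label}\le t-W\text{ is waiting at time }t)=0.$$

*Proof.* Here "with high probability" means with probability tending to $1$ as $N\to\infty$, uniformly in $t$. Fix $\varepsilon\in(0,1/4)$ such that $\rho':=(1-2\varepsilon)(1-3\varepsilon)>\rho+\varepsilon$.

*Step 1: throughput when all servers are busy.* Cut time into blocks $I_m=(m\ell,(m+1)\ell]$, $m\in\mathbb Z$. Give each pair (server $k$, block $m$) an independent stack of i.i.d. variables with law $G$. Let the $i$th service begun by server $k$ in $I_m$ use the $i$th entry of that stack. Entering customers take the lowest-numbered free server. Each service uses an entry not inspected before, so the law of the system is unchanged.

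Let $n_{k,m}$ be the first index at which the partial sums of the stack reach $\ell$. At most $n_{k,m}$ entries are used, and $\mathbb E\,n_{k,m}=O(\ell)$ as $\ell\to\infty$. Call $(k,m)$ *bad* if either of the following holds.

- For some $j\ge0$, one of the first $n_{k,m-1-j}$ entries of stack $(k,m-1-j)$ exceeds $(j+\varepsilon)\ell$.
- The first $\lfloor(1-2\varepsilon)\ell\rfloor$ entries of stack $(k,m)$ sum to more than $(1-\varepsilon)\ell$.

By Wald's identity, the first event has probability at most $O(\ell)\sum_j\bar G((j+\varepsilon)\ell)$. This tends to $0$ because $G$ has finite mean. The probability of the second tends to $0$ by the law of large numbers. Fix $\ell$ so that $\mathbb P((k,m)\text{ is bad})<\varepsilon$ and $\mu\{r>\varepsilon\ell\}<\varepsilon$.

Suppose that $m\ge0$, that $(k,m)$ is not bad, and that server $k$ has initial residual time at most $\varepsilon\ell$. Then any service it has in progress at $m\ell$ ends by $(m+\varepsilon)\ell$. If it is busy throughout $I_m$, it therefore begins at least $(1-2\varepsilon)\ell$ services in $I_m$.

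Let $Y_m$ be the fraction of servers $k$ for which $(k,m)$ is bad. The sequence $(Y_m)$ is stationary, and $\mathbb E|Y_m-\mathbb EY_m|\le N^{-1/2}$ by independence across servers. The maximal ergodic inequality gives, for every $m_0$,
$$\mathbb P\Big(\sup_{n\ge1}\frac1n\sum_{j=0}^{n-1}Y_{m_0-j}>2\varepsilon\Big)\le\frac1{\varepsilon\sqrt N}.$$
Let $I_{m_0}$ be the last block contained in $(-\infty,t]$. With high probability, for every $s\in[0,t]$ such that all servers are busy on $(s,t]$,
$$K^N(s,t]\ge\rho'(t-s-2\ell).\tag{10}$$

*Step 2: patient arrivals.* Given the arrival process, the patience times of the arrivals in $(0,t]$, read backwards, are i.i.d. Fix $\varepsilon'>0$. By the strong law, the number exceeding $w$ among the last $n$ is at most $(\bar F(w)+\varepsilon')n+\xi$ for all $n$, where $\xi$ is tight uniformly in $t$ and $N$.

Take $\varepsilon'$ small and use (A1) and (S). With high probability, for every $s\in[0,t]$, the mass of arrivals in $(s,t]$ with patience above $w$ is at most
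$$(\rho+\varepsilon)(t-s)+C+1.\tag{11}$$

*Step 3: conclusion.* Call a time $u$ *congested* if a customer with label at most $u-w-1$ is waiting at $u$. Let $t\ge W>w+1$, and suppose a customer with label at most $t-W$ is waiting at $t$. Let $s$ be the supremum of the uncongested times in $[0,t]$, or $0$ if there are none. Then $t-s\ge W-w-1$, and all servers are busy on $(s,t]$.

By FCFS, a customer entering service at $u\in(s,t]$ has label at most $u-w-1$. So it belongs to the initial queue or has patience above $w$. If it is not in the initial queue, it arrived after $(s-w-2)^+$. Otherwise it would have made every time in $(s-1,s]$ congested.

With high probability $Q^N(0)\le Q_0+1$, and then (10) and (11) give
$$\rho'(t-s-2\ell)\le Q_0+C+2+(\rho+\varepsilon)(t-s+w+2).$$
This bounds $t-s$ by a constant independent of $W$, which is a contradiction for large $W$. ∎

## 7. Proofs of Theorems A and B

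Let $N_n\to\infty$ and $t_n\to\infty$. Suppose that $E(t_n+\cdot)-E(t_n)$ converges locally uniformly, and let $\lambda^*:\mathbb R\to[0,\Lambda]$ be the derivative of the limit. Every sequence $t_n\to\infty$ has a subsequence with this property. View the $N_n$-server system with its time origin moved to $t_n$.

*Step 1: limits are flows.* By (A1), the shifted arrival processes converge in probability to the one with rate $\lambda^*$. By (4), the shifted measures $K^{N_n}$ are vaguely tight. Let $K$ be a subsequential limit in law.

The initial term in (3) tends to $0$ by (A2). The martingale and the distant past are controlled by (4). So at every regular time, the shifted age measures converge, jointly with $K^{N_n}$, to the age measure of $K$.

Thus $B\le1$ and (R2) hold almost surely on a countable dense set. The first gives a uniform local bound on $K$, so $B$ is right-continuous and both extend to all times. Hence $(\lambda^*,K)$ is almost surely a flow. By Lemma 6, $K$ is Lipschitz, so every time is regular.

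*Step 2: under (S), limits are entire solutions.* As in Section 2, the shifted $S^{N_n}_a$ and $q^{N_n}_a$ converge in probability to (5) with rate $\lambda^*$. By Lemma 9, for each fixed $s$, (R4) holds with $a=s-W$ with probability tending to $1$.

So the shifted values of $Q^{N_n}$ and increments of $R^{N_n}$ at rational times are tight. Any joint limit satisfies (R1)–(R3) for rational $a,s,t$, and (R4) for rational $s,t$ with $a=s-W$. These relations make $R$ and $Q$ Lipschitz on the rationals. Their continuous extensions form an entire solution.

*Step 3: identification of the limit.* In the setting of Theorem A, Proposition 8 shows that the entire solution is deterministic and depends only on $\lambda^*,G,F$. So $(X^{N_n}(t_n),\nu^{N_n}_{t_n})$ converges in probability to its state at time $0$.

In the setting of Theorem B, first let $\lambda<1$. Then (S) holds, so $K(s,t]\le\lambda(t-s)+\Lambda W$. Corollary 7 gives $K(ds)=\lambda\,ds$, so $B=\lambda$ and $Q=0$.

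If $\lambda\ge1$, Step 1 and Corollary 7 give $K(ds)=ds$, without using (S). Suppose in addition that $w_-=w_+<\infty$, so that Step 2 applies. We have $q_a(t)=q(t-a)$, and $S_a'(t)=\lambda F(t-a)$ a.e. Apply (R3) with rational $a$ such that $t-a$ is slightly above or slightly below $w$. This gives (2) for a.e. $t\in\mathbb R$. Then (9), with $\varepsilon=0$ and $T\to-\infty$, gives $Q\equiv q(w_+)$.

In every case, the state in question at time $t_n$ converges in probability to a deterministic limit. This limit depends neither on the sequence $N_n$ nor on the initial data.

*Step 4: uniformity.* By Proposition 1, choose $N_n'\ge n$ so large that, with probability at least $1-1/n$, the $N_n'$-server state at time $t_n$ is within $1/n$ of the fluid state. Step 3, applied to $N_n'$, shows that the fluid state at $t_n$ has the same limit.

Suppose (U1) or (U2) fails where it is asserted. Then there are $\varepsilon>0$, $N_n\to\infty$ and times $t_n$ at which the relevant distance exceeds $\varepsilon$ with probability at least $\varepsilon$. Proposition 1 forces $t_n\to\infty$. Along a subsequence, the random state and the fluid state have the same deterministic limit, a contradiction.

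Steps 3 and 4 also give the limits in Theorem B and the loss of memory in Theorem A. If $\lambda$ is periodic, Step 2 provides an entire solution for its periodic extension. That solution is periodic by uniqueness, and Step 4 shows that every fluid limit approaches it. ∎

## 8. Proof of Proposition 2

Both examples use the following observation. Suppose that, along some sequence of times, $\nu^N_t$ converges in law for each fixed $N$, while $\nu_t$ takes two distinct values infinitely often. Then (U1) fails. Otherwise, for large $N$, the limiting law would give mass above $1/2$ to each of two disjoint closed balls.

**Part 1.** Periodic fluid behaviour for deterministic service was found by Liu and Whitt [12], and the same mechanism works here. Let $G$ be carried by $\delta\mathbb Z$, and put
$$k(t)=1+\varepsilon\sin(2\pi t/\delta),\qquad 0<\varepsilon<\min(1,\lambda-1).$$
Since $\bar G$ is constant on each $[n\delta,(n+1)\delta)$, we have $\int_0^\infty k(t-x)\bar G(x)\,dx=1$ for all $t$.

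Start with no queue and all servers busy. Let the pairs (age, residual time) be i.i.d., with age density $k(-x)\bar G(x)$. Given the age $x$, the residual time has the law of $v-x$ conditioned on $v>x$, where $v\sim G$. Then
$$Z(t)=\int_0^\infty k(-x)\bar G(x+t)\,dx$$
is continuous, so (A2) holds. With $\hat K(t)=\int_0^{t\vee0}k$, we have $Z+\hat K-G*\hat K=1$ on $[0,\infty)$.

Suppose $K=\hat K$ on $[0,n\delta]$, which is true for $n=0$. Services last at least $\delta$, so $B=1+K-\hat K$ on $[0,(n+1)\delta]$. Wherever $B<1$ on that interval, $B'=\lambda-k>0$. Since $B(0)=1$, it follows that $B=1$ there. By induction $K=\hat K$. Hence $\nu_t(dx)=k(t-x)\bar G(x)\,dx$, which is periodic and not constant.

Now fix $N$. Each customer stays for at most its patience plus its service time, so the system is dominated by an $M/G/\infty$ queue with finite mean holding time. It therefore regenerates at its emptying times, with finite mean cycle length. Each cycle contains an independent exponential idle period. By the limit theorem for regenerative processes [13, Chapter VI], $\nu^N_t$ converges in law as $t\to\infty$. The observation applies.

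**Part 2.** Take $F=\delta_0$, $G$ uniform on $[0.9,1.1]$, Poisson arrivals and an empty start. Let $\lambda=6$ on the bursts $[0.7n,\,0.7n+0.1]$, and $\lambda=0$ elsewhere. Condition (i) holds with $\rho=6/7$.

Customers admitted in burst $n$ leave after burst $n+1$ ends and before burst $n+2$ begins. So the admitted fluid masses satisfy $m_0=0.6$ and $m_{n+1}=\min(0.6,1-m_n)$. Thus $B(0.7(n+1))=m_n$ alternates between $0.6$ and $0.4$.

For fixed $N$, the state at the times $0.7n$ is a time-homogeneous Markov chain. From any state, it is empty two steps later with probability at least $e^{-1.2N}$. By Doeblin's theorem it converges in law, and the observation applies. ∎

## References

1. H. Kaspi and K. Ramanan, Law of large numbers limits for many-server queues, arXiv:0708.0952; *Ann. Appl. Probab.* 21 (2011), 33–114.
2. W. Kang and K. Ramanan, Fluid limits of many-server queues with reneging, *Ann. Appl. Probab.* 20 (2010), 2204–2260.
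3. J. Zhang, Fluid models of many-server queues with abandonment, *Queueing Syst.* 73 (2013), 147–193.
4. J. Reed, The $G/GI/N$ queue in the Halfin–Whitt regime, *Ann. Appl. Probab.* 19 (2009), 2211–2269.
5. A. Walsh Zuñiga, Fluid limits of many-server queues with abandonments, general service and continuous patience time distributions, *Stochastic Process. Appl.* 124 (2014), 1436–1468.
6. Z. Long and J. Zhang, Convergence to equilibrium states for fluid models of many-server queues with abandonment, *Oper. Res. Lett.* 42 (2014), 388–393.
7. R. Atar, W. Kang, H. Kaspi and K. Ramanan, Large-time limit of nonlinearly coupled measure-valued equations that model many-server queues with reneging, arXiv:2107.05226; *SIAM J. Math. Anal.* 55 (2023), 7189–7239.
8. Long time limits of fluid models for many-server queues with abandonment via nonlinear Volterra equations, *Stochastic Systems*, doi:10.1287/stsy.2025.0096.
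9. Y. Liu and W. Whitt, Large-time asymptotics for the $G_t/M_t/s_t+GI_t$ many-server fluid queue with abandonment, *Queueing Syst.* 67 (2011), 145–182.
10. A. A. Puhalskii, On the $M_t/M_t/K_t+M_t$ queue in heavy traffic, arXiv:0807.4621.
11. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
12. Y. Liu and W. Whitt, Nearly periodic behavior in the overloaded $G/D/s+GI$ queue, *Stochastic Systems* 1 (2011), 340–410.
13. S. Asmussen, *Applied Probability and Queues*, 2nd ed., Springer, 2003.
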